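\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PM}{\mathsf{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\begin{center}
\Large\textsc{Conditional Consistency of the Bootstrap\\ beyond Gaussian Comparisons}
\end{center}
\begin{center}
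Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}
{\footnotesize\textsc{Abstract.} This paper studies the coverage of bootstrap quantiles given a common shock. We sharpen the finite-sample bound of Kojevnikov (2026), so that the bootstrap distribution has to be controlled only at one threshold at a time, and we turn the sufficient conditions given there into a characterization in terms of two bootstrap replicates. We then determine the dimension up to which Efron's bootstrap is consistent for the maximum of $p$ sample means with arbitrary correlations. In the linear model of that paper, where $\ln^7(pn)=o(n)$ was required, the necessary and sufficient condition is $\ln^2p=o(n)$. For general sub-Gaussian vectors, $\ln^2p\,\ln n=o(n)$ suffices. Both conditions go past $\ln^3p=o(n)$, the limit of Gaussian approximation. The main tool is a fourth-order comparison inequality for maxima of affine functions.

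\medskip
\noindent\textsc{Keywords.} Bootstrap consistency; Conditional coverage; Convex order; High-dimensional maxima; Moment matching.\par}
\end{quote}

\section{Introduction}

When a sample is exposed to a common shock, the natural target of the bootstrap is the law of a statistic given that shock. \citet{Ko26} proves that this law is estimated consistently if the statistic and its bootstrap version are both close, in the Kolmogorov distance, to a comparison sequence with vanishing atoms. The conditional coverage error is at most $a_n+\Delta_n+2\kappa_n$. Here $a_n$ is the largest atom of the comparison, $\Delta_n$ is its distance from the statistic, and $\kappa_n$ is the Ky Fan size of its distance from the bootstrap law.

The strength of such a theorem lies in the range of problems in which its terms can be shown to vanish. The main test case is the maximum of $p$ sample means whose correlation matrix is determined by the shock and is otherwise unrestricted. Using a Gaussian comparison and the results of \citet{CCK17}, \citet[Section 5.2]{Ko26} obtains a coverage error of order $(\ln^7(pn)/n)^{1/6}$.

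More is known for a fixed distribution. Following \citet{CCK13}, the power of the logarithm was lowered to five by \citet{DZ20} and \citet{CCKK22}. Up to powers of $\ln n$, it was lowered to three by \citet{CCK23} for nondegenerate covariance matrices, and by \citet{De20} for inflated critical values. \citet{Koi24} gives second-order expansions in the nondegenerate case. For unrestricted covariance matrices, Gaussian approximation has recently been improved by \citet{GZ26}, \citet{LM26}, and \citet{CCKK26}. The last paper attains $(\ln^3p/n)^{1/2}$ up to powers of $\ln n$. Gaussian approximation can go no further, because it may fail unless $\ln^3p=o(n)$ \citep{FK21}. On the other hand, \citet{FHY07} and \citet{LS14} show that bootstrap calibration of \emph{marginal} $t$-tests remains accurate when $\ln^2p=o(n)$. Marginal tails, however, do not determine the law of a maximum under general dependence. To our knowledge, every available result on exact coverage with unrestricted correlations requires at least $\ln^3p=o(n)$.

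We first improve the general theorem. The term $2\kappa_n$ is replaced by a quantity $\lambda_n\le2\kappa_n$ in which the supremum over thresholds stands outside the probability (Theorem \ref{thm:bound}). This quantity is controlled by the joint law of two bootstrap replicates given the shock. As a result, we obtain a necessary and sufficient condition for consistency (Theorem \ref{thm:char}), which is a form of Hoeffding's trick \citep[see][]{BK19} that needs no limit law. These two steps are elementary. They allow us to average over the data, so that no approximation has to be carried out for a fixed sample.

Our main results, Theorems \ref{thm:max} and \ref{thm:sharp}, use the new bound with a non-Gaussian comparison. For conditionally sub-Gaussian vectors with arbitrary correlations, the coverage error of Efron's bootstrap is at most of order
\[
\left(\frac{\ln^2(pn)\ln n}{n}\right)^{1/4}.
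\]
In the model of \citet[Section 5.2]{Ko26}, the factor $\ln n$ can be removed from the resulting condition, and the bootstrap is consistent throughout the model \emph{if and only if} $\ln^2p=o(n)$. These statements appear to be new also in the absence of a shock.

Section \ref{sec:comparison} compares two sums whose summands share three moments. Section \ref{sec:bootstrap} contains the coverage bound and the characterization of consistency. Section \ref{sec:max} combines the two for maxima. Section \ref{sec:examples} shows that the condition on the dimension is sharp and that it cannot be reached through the Gaussian analog of the statistic.

\subsection*{Preliminaries}
We write $\norm{\cdot}$ for the Euclidean norm, $\norm{\cdot}_r$ for the $L^r$ norm, $\dK$ for the Kolmogorov distance between cdfs, and $F^{-}(\alpha)=\inf\{x:F(x)\ge\alpha\}$. The standard normal cdf is $\Phi$, and $\bar\Phi=1-\Phi$. The letter $Z$ denotes a standard normal vector independent of everything else. The positive constants $c$ and $C$ may change from line to line and depend only on the parameter $K\ge1$ appearing in the hypotheses.

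A random vector $h$ is \emph{$\tau$-sub-Gaussian} if $\E\exp(u^\top h)\le\exp(\tau^2\norm{u}^2/2)$ for all $u$. Such a vector is centered, and $\norm{u^\top h}_r\le C\tau\sqrt r\norm{u}$ for $r\ge1$. A random vector \emph{has a Gaussian factor of variance $t$} if it is distributed as $\sqrt tZ+W$, where $W$ is integrable and independent of $Z$. We rely on three known results.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item There is a universal $c_0\ge1$ such that $\E g(h)\le\E g(c_0\tau Z)$ for every $\tau$-sub-Gaussian $h$ in $\R^d$ and every convex $g:\R^d\to\R$ \citep[Theorem 1.1]{vH25}.

\item (Nazarov's inequality.) If $G$ is a centered normal vector in $\R^p$, $p\ge3$, with variances at least $1/(2K^2)$, then $\PM(x<\max_j(G_j+y_j)\le x+s)\le Cs\sqrt{\ln p}$ for all $y\in\R^p$, $x\in\R$, and $s>0$ \citep[Lemma A.1]{CCK17}.

\item (Cram\'er's expansion.) Let $V$ be $k^{-1/2}$ times a sum of $k$ i.i.d.\ $K$-sub-Gaussian random variables with variance one and third moment $\gamma$. For $k\ge C$ and $0\le x\le2k^{1/4}$,
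\[
\left|\ln\frac{\PM(V>x)}{\bar\Phi(x)}-\frac{\gamma x^3}{6\sqrt k}\right|\le \frac{C(1+x)^2}{\sqrt k},
\]
and the same holds for $\PM(V\ge x)$. This is Lemma 2.3 of \citet{SS91}, with the Cram\'er series cut after its first term at a cost of $Cx^4/k$; see also \citet{DJS22}. The constants are uniform because the cumulant of $V$ of order $j\ge3$ is bounded in absolute value by $j!/(c\sqrt k)^{j-2}$.
\end{enumerate}

\section{Comparison of Sums}
\label{sec:comparison}

In this section we fix $n\ge2$, vectors $v_1,\ldots,v_q$ in the unit ball of $\R^d$, real numbers $r_1,\dots,r_q$, and $L\ge2\vee\ln(qn)$. Define
\begin{equation}
\label{eq:f}
f(x)=\max_{j\le q}(v_j^\top x+r_j)\quad\text{and}\quad\abs{x}_v=\max_{j\le q}\abs{v_j^\top x}.
\end{equation}
Then $\abs{f(x)-f(y)}\le\abs{x-y}_v$. For a $\tau$-sub-Gaussian $h$,
\begin{equation}
\label{eq:maximal}
\bigl\lVert\abs{h}_v\bigr\rVert_L\le q^{1/L}\max_{j\le q}\norm{v_j^\top h}_L\le C\tau\sqrt L.
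\end{equation}

\subsection{Gaussian smoothing}

For $t>0$, let $f_t(x)=\E f(x+\sqrt tZ)$, and let $H_t(x)\ge0$ be the trace of $\nabla^2f_t(x)$. The heat equation reads $\partial_tf_t=H_t/2$, and $\E H_t(x+\sqrt sZ)=H_{t+s}(x)$.

\begin{lemma}
\label{lem:hessian}
\textup{(a)} The map $t\mapsto\sqrt tH_t(x)$ is nondecreasing and bounded by $C\sqrt L$, and $0\le f_t-f\le tH_t$.

\textup{(b)} There are at most $q^2$ unit vectors $u_e$ and positive smooth functions $m_e$ such that
\[
\nabla^2f_1=\sum_em_eu_eu_e^\top,\qquad-I\preceq\nabla^2\ln m_e\preceq0,\qquad m_e\le\exp(-\norm{\nabla\ln m_e}^2/2).
\]
\end{lemma}

\begin{proof}
(a) The function $\sigma\mapsto\E f(x+\sigma Z)$ is convex and Lipschitz with constant $\E\abs{Z}_v\le C\sqrt L$. Its derivative at $\sigma>0$ is $\sigma H_{\sigma^2}(x)$. All the assertions follow.

(b) Discard repeated affine functions and those whose cell $P_j=\{y:f(y)=v_j^\top y+r_j\}$ has empty interior. This does not change $f$. The remaining cells are convex polyhedra that cover $\R^d$ and have disjoint interiors. With $\varphi$ the standard normal density, $\nabla f_1(x)=\sum_jv_j\int_{P_j}\varphi(y-x)\,dy$. Let $e=(j,k)$, $j<k$, range over the pairs for which $P_j\cap P_k$ has dimension $d-1$. The inner normal of $P_j$ on this set is $u_e=(v_j-v_k)/\norm{v_j-v_k}$, and that of $P_k$ is $-u_e$. The divergence theorem gives the stated representation with
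\[
m_e(x)=\norm{v_j-v_k}\int_{P_j\cap P_k}\varphi(y-x)\,\mathcal H^{d-1}(dy),
\]
where $\mathcal H^{d-1}$ is the surface measure. The function $m_e$ is log-concave by Pr\'ekopa's theorem. The function $\exp(\norm{x}^2/2)m_e(x)$ is a Laplace transform and hence log-convex. This proves the bounds on $\nabla^2\ln m_e$. Finally, $m_e\le2/\sqrt{2\pi}<1$, so that $0\ge\ln m_e(x+b)\ge\ln m_e(x)+\norm{b}^2/2$ for $b=\nabla\ln m_e(x)$.
\end{proof}

The next lemma is the key estimate. It bounds the fourth-order Taylor remainder of $f_t$ in terms of its second derivatives, at the price of a single factor $L/t$.

\begin{lemma}
\label{lem:step}
Let $t\in[1/n,1]$ and $\tau\ge n^{-1/2}$. Let $h$ be $\tau$-sub-Gaussian, let $W$ be integrable and independent of $h$, and set $\Lambda=1+\sup_{s\ge t}\E H_s(W)$. Denote by $R$ the difference between $f_t(W+h)$ and its third-order Taylor polynomial at $W$. Then
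\[
\E\abs{\nabla^3f_t(W)[h,h,h]}\le C\tau^3(L/t)^{1/2}\Lambda\quad\text{and}\quad\abs{\E R}\le C\tau^4(L/t)\Lambda,
\]
where $C$ is universal.
\end{lemma}

\begin{proof}
Put $\sigma=c_0\tau$. We first take $t=1$, $W=x$ nonrandom, and any $\tau>0$. Write $m_e=m_e(x)$ and $b_e=\nabla\ln m_e(x)$, so that $\sum_em_e=H_1(x)$. Call $e$ \emph{good} if $\norm{b_e}^2\le16L$, and \emph{bad} otherwise. By Lemma \ref{lem:hessian}(b),
\begin{equation}
\label{eq:bad}
\sum_{e\text{ bad}}m_e(1+\norm{b_e}^2)\exp(\norm{b_e}^2/8)\le Cq^2\exp(-4L)\le Cn^{-4}.
\end{equation}
Since $\nabla^3f_1(x)[h,h,h]=\sum_em_e(b_e^\top h)(u_e^\top h)^2$, we get
\begin{equation}
\label{eq:third}
\E\abs{\nabla^3f_1(x)[h,h,h]}\le C\tau^3\bigl(\sqrt LH_1(x)+n^{-4}\bigr).
\end{equation}

Suppose now that $\sigma^2L\le1/16$, and define
\[
\psi_e(y)=\ln m_e+b_e^\top y-\ln m_e(x+y).
\]
This function is convex and nonnegative, $\psi_e(0)=0$, and $\nabla^2\psi_e\preceq I$. Taylor's formula gives
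\[
R=\int_0^1(1-\theta)\sum_em_e(u_e^\top h)^2\bigl[\exp(\theta b_e^\top h-\psi_e(\theta h))-1-\theta b_e^\top h\bigr]\,d\theta.
\]
As $\psi_e(\theta h)\le\psi_e(h)$, the bracket is at most $\exp(\abs{b_e^\top h})\{(b_e^\top h)^2+1\wedge\psi_e(h)\}$ in absolute value. By H\"older's inequality with exponents $4,4,2$, and then by \eqref{eq:bad},
\begin{align}
\E\abs{R}&\le C\tau^2\sum_em_e\exp(2\tau^2\norm{b_e}^2)\bigl(\tau^2\norm{b_e}^2+\norm{1\wedge\psi_e(h)}_2\bigr)\notag\\
&\le C\tau^4LH_1(x)+C\tau^2n^{-4}+C\tau^2\sum_{e\text{ good}}m_e\norm{1\wedge\psi_e(h)}_2.\label{eq:R}
\end{align}

To bound the last sum, let $D_e=1-\E\exp(-\psi_e(\sigma Z+\sigma^2b_e))\ge0$, and let $\mu_e$ be a median of $\psi_e(\sigma Z+\sigma^2b_e)$. Then $D_e\ge(1\wedge\mu_e)/4$. The inequality
\[
0\le\psi_e(y-\nabla\psi_e(y))\le\psi_e(y)-\norm{\nabla\psi_e(y)}^2/2
\]
shows that $\sqrt{\psi_e}$ is $1$-Lipschitz. Applying (F1) to the convex function $\psi_e^2$, and then Gaussian concentration about the median, we find that
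\[
\norm{\psi_e(h)}_2\le\bigl\lVert\sqrt{\psi_e(\sigma Z)}\bigr\rVert_4^2\le\bigl(\sqrt{\mu_e}+C\sigma+\sigma^2\norm{b_e}\bigr)^2.
\]
For good $e$ we have $\sigma\norm{b_e}\le1$, and hence
\begin{equation}
\label{eq:psi}
\norm{1\wedge\psi_e(h)}_2\le C(D_e+\sigma^2).
\end{equation}
A shift of the Gaussian measure yields
\[
\E m_e(x+\sigma Z)=m_e\exp(\sigma^2\norm{b_e}^2/2)(1-D_e).
\]
The left-hand sides sum to $H_{1+\sigma^2}(x)$, which is at least $(1-\sigma^2/2)H_1(x)$ by Lemma \ref{lem:hessian}(a). Therefore, using \eqref{eq:bad} once more,
\begin{align*}
\sum_em_eD_e&\le\sum_em_e\exp(\sigma^2\norm{b_e}^2/2)D_e\\
&\le\sum_em_e\bigl(\exp(\sigma^2\norm{b_e}^2/2)-1\bigr)+\frac{\sigma^2}{2}H_1(x)\le C\sigma^2LH_1(x)+Cn^{-4}.
\end{align*}
Together with \eqref{eq:R} and \eqref{eq:psi}, this gives
\begin{equation}
\label{eq:fourth}
\E\abs{R}\le C\tau^4LH_1(x)+C\tau^2n^{-4}.
\end{equation}

For general $t$, apply \eqref{eq:third} and \eqref{eq:fourth} to the function $y\mapsto f(\sqrt ty)/\sqrt t$, which has the same slopes as $f$, at the point $x/\sqrt t$ and with the increment $h/\sqrt t$. The resulting bounds for $f_t$ are
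\[
C\tau^3\bigl((L/t)^{1/2}H_t(x)+n^{-4}/t\bigr)\quad\text{and}\quad C\tau^4(L/t)H_t(x)+C\tau^2n^{-4}/\sqrt t,
\]
the second being valid when $\sigma^2L\le t/16$. Since $t\in[1/n,1]$ and $\tau^2\ge1/n$, integration over the law of $W$ proves the first assertion. It also proves the second when $\sigma^2L\le t/16$.

If $\sigma^2L>t/16$, we bound the terms of $R$ separately. By Jensen's inequality and (F1),
\[
0\le\E f_t(W+h)-\E f_t(W)\le\E f_{t+\sigma^2}(W)-\E f_t(W)\le\sigma^2\Lambda/2.
\]
The linear term has mean zero. The quadratic and cubic terms contribute at most $C\tau^2\Lambda$ and $C\tau^3(L/t)^{1/2}\Lambda$. In the present case each of these bounds is at most $C\tau^4(L/t)\Lambda$.
\end{proof}

\subsection{Sums with matching third moments}

Multiplication by a Poisson weight need not preserve the sub-Gaussian property, so we work with a larger class.

\begin{definition}
A random vector $\xi$ is \emph{$K$-regular} if $\E\xi\xi^\top=I$ and there is a random variable $A\ge1$ with $\norm{A}_4\le K$ such that, conditionally on $A$, the vector $\xi$ is $A$-sub-Gaussian.
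\end{definition}

Let $\xi_1,\xi_2,\ldots$ be independent copies of a $K$-regular $\xi$. Conditioning on the corresponding copies of $A$ in \eqref{eq:maximal} gives
\begin{equation}
\label{eq:summax}
\Bigl\lVert\bigl|n^{-1/2}\textstyle\sum_{i\le k}\xi_i\bigr|_v\Bigr\rVert_2\le C\sqrt L,\qquad k\le n+1.
\end{equation}
Similarly, let $t$, $W$, and $\Lambda$ be as in Lemma \ref{lem:step}, with $W$ independent of $(\xi,A)$. Applying that lemma given $A$, with $\tau=A/\sqrt n$, we obtain
\begin{equation}
\label{eq:expansion}
\left|\E f_t\Bigl(W+\frac{\xi}{\sqrt n}\Bigr)-\E f_t(W)-\frac{\E H_t(W)}{2n}-\frac{\E\nabla^3f_t(W)[\xi,\xi,\xi]}{6n^{3/2}}\right|\le\frac{CL\Lambda}{n^2t},
\end{equation}
where the cubic term is bounded by $Cn^{-3/2}(L/t)^{1/2}\Lambda$ in absolute value.

Pointwise, $H_t$ can be of order $\sqrt{L/t}$. Averaging over a sum removes the dependence on $t$, and no Gaussian approximation of the sum is needed to see this.

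\begin{lemma}
\label{lem:curvature}
There is $C_1\ge1$, depending only on $K$, with the following property. Suppose that $t_0=C_1L/n\le1$ and $n/2\le k\le n+1$. Let $W=W_0+n^{-1/2}\sum_{i<k}\xi_i$, where $W_0$ is integrable and independent of the $\xi_i$. Then $\sup_{t\ge t_0}\E H_t(W)\le C\sqrt L$.
\end{lemma}

\begin{proof}
Let $h=\xi_k/\sqrt n$. By convexity and the exchangeability of $\xi_1,\ldots,\xi_k$,
\[
\E f_t(W+h)-\E f_t(W)\le\E\nabla f_t(W+h)^\top h=\frac1k\,\E\Bigl[\nabla f_t(W+h)^\top\frac1{\sqrt n}\sum_{i\le k}\xi_i\Bigr].
\]
Since $\nabla f_t$ takes values in the convex hull of the $v_j$, the right-hand side is at most $C\sqrt L/n$ by \eqref{eq:summax}. Let $\Lambda=1+\sup_{t\ge t_0}\E H_t(W)$, which is finite by Lemma \ref{lem:hessian}(a). For $t\in[t_0,1]$, \eqref{eq:expansion} yields
\[
\E H_t(W)\le C\sqrt L+C\Bigl(\sqrt{L/(nt)}+L/(nt)\Bigr)\Lambda\le C\sqrt L+\Lambda/2,
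\]
provided that $C_1$ is large enough. For $t>1$ we have $H_t\le C\sqrt L$. Thus, $\Lambda\le C\sqrt L+\Lambda/2$.
\end{proof}

For a $K$-regular $\xi'$ and an independent Bernoulli variable $J$ with mean $1/8$, let
\begin{equation}
\label{eq:partner}
\xi^\circ=Z/\sqrt2+2J\xi'.
\end{equation}
Since $\E(2J)^2=1/2$ and $\E(2J)^3=1$, this vector has identity covariance matrix and the same third-moment tensor as $\xi'$. It is $3K$-regular.

\begin{theorem}
\label{thm:comparison}
Let $\xi$ and $\xi'$ be $K$-regular with the same third-moment tensor. Let $\Sigma=n^{-1/2}\sum_{i\le n}\xi_i$ and $\Sigma^\circ=n^{-1/2}\sum_{i\le n}\xi_i^\circ$, where the $\xi_i^\circ$ are independent copies of \eqref{eq:partner}.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item We have $\abs{\E f(\Sigma)-\E f(\Sigma^\circ)}\le CL^{3/2}n^{-1}\ln n$.
\item Suppose that $\Sigma_1=n^{-1/2}\sum_{i\le n/2}\xi_i$ is coupled with a vector $\widetilde\Sigma_1$ that has a Gaussian factor of variance $t\in[1/n,1/4]$. Then
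\[
\abs{\E f(\Sigma)-\E f(\Sigma^\circ)}\le2\E\abs{\Sigma_1-\widetilde\Sigma_1}_v+C(L/t)^{3/2}n^{-1}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take the two sequences of summands to be independent.

(a) Let $t_0=C_1L/n$. If $t_0>1/2$, the claim follows from \eqref{eq:summax}, so assume that $t_0\le1/2$. By Lemma \ref{lem:hessian}(a) and Lemma \ref{lem:curvature} with $k=n+1$,
\[
0\le\E f_{t_0}(\Sigma)-\E f(\Sigma)\le t_0\E H_{t_0}(\Sigma)\le CL^{3/2}/n.
\]
The same holds for $\Sigma^\circ$. For $1\le k\le n$, let
\[
W_k=\frac1{\sqrt n}\Bigl(\sum_{i<k}\xi_i+\sum_{k<i\le n}2J_i\xi_i'\Bigr)\quad\text{and}\quad s_k=t_0+\frac{n-k}{2n}\le1.
\]
Replacing the summands one at a time and integrating out the Gaussian parts, we get
\[
\E f_{t_0}(\Sigma)-\E f_{t_0}(\Sigma^\circ)=\sum_{k=1}^n\Bigl[\E f_{s_k}\Bigl(W_k+\frac{\xi_k}{\sqrt n}\Bigr)-\E f_{s_k}\Bigl(W_k+\frac{\xi_k^\circ}{\sqrt n}\Bigr)\Bigr].
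\]
We have $\sup_{s\ge s_k}\E H_s(W_k)\le C\sqrt L$. For $k\ge n/2$ this is Lemma \ref{lem:curvature}, and for $k<n/2$ it follows from Lemma \ref{lem:hessian}(a) because $s_k\ge1/4$. The expansions \eqref{eq:expansion} for $\xi_k$ and $\xi_k^\circ$ agree up to their remainders. Hence, the $k$th term is at most $CL^{3/2}/(n^2s_k)$ in absolute value. Since $t_0\ge1/n$, we have $\sum_k1/s_k\le Cn\ln n$, and the claim follows.

(b) Write $\Sigma=\Sigma_1+\Sigma_2$, and split $\Sigma^\circ=\Sigma_1^\circ+\Sigma_2^\circ$ in the same way. Take $(\Sigma_1,\widetilde\Sigma_1)$ independent of the other sums, and consider the chain
\[
\Sigma_1+\Sigma_2,\quad\widetilde\Sigma_1+\Sigma_2,\quad\widetilde\Sigma_1+\Sigma_2^\circ,\quad\Sigma_1+\Sigma_2^\circ,\quad\Sigma_1^\circ+\Sigma_2^\circ.
\]
The first and third steps each change the expectation of $f$ by at most $\E\abs{\Sigma_1-\widetilde\Sigma_1}_v$. In the other two steps, the half that is held fixed has a Gaussian factor of variance $t$. We integrate it out and replace the summands of the other half one at a time. By \eqref{eq:expansion}, with $\Lambda\le C\sqrt{L/t}$ from Lemma \ref{lem:hessian}(a), each replacement costs at most $C(L/t)^{3/2}n^{-2}$.
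\end{proof}

\begin{remark}
Matching third moments by a law with a Gaussian factor is a known device \citep[see, e.g.,][]{Zh20}, and Bernoulli thinning of the summands is used by \citet{AL26}. Gaussian measures of facets appear in the work of \citet{GZ26} and \citet{LM26}, and the latter use their log-concavity to bound third derivatives of orthant probabilities. Lemma \ref{lem:step} reaches one order higher because it treats the convex function $f$, for which the facets first appear in the Hessian. Convexity also supplies the monotonicity in Lemma \ref{lem:hessian}(a) and the proof of Lemma \ref{lem:curvature}.
\end{remark}

\subsection{Independent coordinates}

When the coordinates are independent, the coupling in Theorem \ref{thm:comparison}(b) can be built one coordinate at a time. We follow the standard passage from Cram\'er's expansion to a quantile coupling \citep[see][]{MZ12}.

\begin{lemma}
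\label{lem:coupling}
Let $V$ be $k^{-1/2}$ times a sum of $k$ independent copies of a $K$-sub-Gaussian vector $X$ whose coordinates are independent with unit variances. If $k\ge C$ and $L\le\sqrt k/8$, then $V$ can be coupled with a vector $\widetilde V$ that has a Gaussian factor of variance $1/2$ in such a way that $\E\abs{V-\widetilde V}_v\le C\sqrt{L/k}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:partner} to each coordinate of $X$, using independent Bernoulli variables, and let $\widetilde V$ be the corresponding normalized sum. Its coordinates are independent, and it has the required Gaussian factor.

Fix a coordinate $l$, let $\gamma$ be the third moment of the $l$th coordinate of $X$, and put $z(x)=\Phi^{-1}(\PM(V_l\le x))$. For $0\le x\le2k^{1/4}$, let $y=x-\gamma x^2/(6\sqrt k)$. Then $\abs{y-x}\le C$, and $y\ge x/2$ for large $k$. On $[-1,\infty)$, the derivative of $-\ln\bar\Phi(u)$ equals $u+O(1)$ and is at least $c(1+\abs{u})$. The first property and (F3) give
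\[
\abs{\ln\bar\Phi(z(x))-\ln\bar\Phi(y)}\le C(1+x)^2/\sqrt k.
\]
The second then gives $\abs{z(x)-y}\le C(1+x)/\sqrt k$. Treating negative $x$ by means of $-V_l$, we obtain
\[
\Bigl|z(x)-x+\frac{\gamma x^2}{6\sqrt k}\Bigr|\le\frac{C(1+\abs{x})}{\sqrt k},\qquad\abs{x}\le2k^{1/4}.
\]
Realize $V_l$ as the quantile transform of a standard normal variable $\zeta_l$, so that $V_l\le x$ if and only if $\zeta_l\le z(x)$. On $\{\abs{\zeta_l}\le k^{1/4}\}$, put
\[
x_\pm=\zeta_l+\frac{\gamma\zeta_l^2}{6\sqrt k}\pm\frac{C'(1+\abs{\zeta_l})}{\sqrt k}.
\]
If $C'$ and then $k$ are large enough, we have $z(x_-)<\zeta_l\le z(x_+)$, that is, $x_-<V_l\le x_+$. The same applies to $\widetilde V_l$, realized through the same $\zeta_l$, because its summands are $3K$-sub-Gaussian with third moment $\gamma$. Take the $\zeta_l$ to be independent.

Let $E_l$ be the variable $(V_l-\widetilde V_l)\ind\{\abs{\zeta_l}\le k^{1/4}\}$ minus its mean, and let $E'=V-\widetilde V-E$. Since $\abs{E_l}\le C(1+\abs{\zeta_l})/\sqrt k$, the vector $E$ is $(C/\sqrt k)$-sub-Gaussian. The coordinates of $E'$ are independent and centered, and their variances are at most $C\exp(-\sqrt k/4)$ by the Cauchy--Schwarz inequality. Therefore,
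\[
\E\abs{V-\widetilde V}_v\le C\sqrt{L/k}+C\sqrt q\exp(-\sqrt k/8).
\]
The result follows because $\sqrt q\le\exp(\sqrt k/16)$.
\end{proof}

\section{Conditional Bootstrap}
\label{sec:bootstrap}

\subsection{Setup}

We use the framework of \citet[Section 3]{Ko26}. The shocks are represented by arbitrary sub-$\sigma$-algebras $\CC_n$, and $\GG_n$ is generated by $\CC_n$ and the data. The statistic $T_n$ has a regular conditional cdf $F_n$ given $\CC_n$. Its bootstrap version $T_n^*$ has a regular conditional cdf $F_n^*$ given $\GG_n$, with quantiles $c_n^*(\alpha)=(F_n^*)^-(\alpha)$. The conditional coverage error is
\[
\Err_n=\operatorname*{ess\,sup}_{\alpha\in(0,1)}\bigl|\PM(T_n\le c_n^*(\alpha)\mid\CC_n)-\alpha\bigr|.
\]

\begin{definition}[\citealp{Ko26}]
The bootstrap is \emph{conditionally consistent} if $\Err_n\to0$ a.s.\ and $\PM(\dK(F_n^*,F_n)>\eta\mid\CC_n)\to0$ a.s.\ for every $\eta>0$.
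\end{definition}

Given a comparison variable $S_n$ with conditional cdf $F_n'$ given $\CC_n$, let $a_n$ be the largest jump of $F_n'$, let $\Delta_n=\dK(F_n,F_n')$, and let
\[
\kappa_n=\inf\{\eta>0:\PM(\dK(F_n^*,F_n')>\eta\mid\CC_n)\le\eta\}.
\]
Our substitute for $2\kappa_n$ is the $\CC_n$-measurable variable
\[
\lambda_n=\inf_{\eta\in\Q,\,\eta\ge0}\{\eta+\beta_n(\eta)\},\quad\text{where}\quad\beta_n(\eta)=\sup_{x\in\Q}\PM\bigl(\abs{F_n^*(x)-F_n'(x)}>\eta\mid\CC_n\bigr).
\]

The pair $(T_n,F_n^*)$ takes values in a Polish space, so it has a regular conditional distribution given $\CC_n$. In the proofs we fix a realization of the shock outside a null set and write $\PM$ and $\E$ for this distribution. Then $F_n$ and $F_n'$ are nonrandom. By right-continuity and Fatou's lemma, $\PM(\abs{F_n^*(x)-F_n'(x)}>\eta)\le\beta_n(\eta)$ for every real $x$.

\subsection{Consistency}

\begin{theorem}
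\label{thm:bound}
For every $n\ge1$, we have $\Err_n\le a_n+\Delta_n+\lambda_n$ and $\lambda_n\le2\kappa_n$ a.s.
\end{theorem}

\begin{proof}
Fix $\alpha\in(0,1)$ and a rational $\eta\ge0$. If $\alpha+\eta<1$, let $x=(F_n')^-(\alpha+\eta)$. The event $c_n^*(\alpha)>x$ implies that $F_n^*(x)<\alpha\le F_n'(x)-\eta$. Hence,
\[
\PM(T_n\le c_n^*(\alpha))\le F_n(x)+\beta_n(\eta)\le\alpha+\eta+a_n+\Delta_n+\beta_n(\eta).
\]
If $\alpha>\eta$, let $x=(F_n')^-(\alpha-\eta)$. For $y<x$, the event $c_n^*(\alpha)\le y$ implies that $F_n^*(y)\ge\alpha>F_n'(y)+\eta$. Letting $y\uparrow x$, we get $\PM(c_n^*(\alpha)<x)\le\beta_n(\eta)$, and so
\[
\PM(T_n\le c_n^*(\alpha))\ge F_n(x)-\beta_n(\eta)\ge\alpha-\eta-\Delta_n-\beta_n(\eta).
\]
In the excluded cases the resulting bounds are trivial. Taking the infimum over $\eta$ proves the first claim. The second holds because $\beta_n(\eta)\le\eta$ for $\eta>\kappa_n$.
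\end{proof}

\begin{remark}
The gain can be a full power. Let $F_n=F_n'$ be uniform on $[0,1]$ and let $k\ge2$. With probability $1-1/k$, set $F_n^*=F_n$. Otherwise, choose one of the $k$ intervals $((i-1)/k,i/k]$ at random and move its mass to its right endpoint. Then $\kappa_n=1/k$, whereas $\lambda_n\le\beta_n(0)\le\kappa_n^2$.
\end{remark}

Let $T_n^{**}$ be a second replicate, so that $T_n^*$ and $T_n^{**}$ are conditionally i.i.d.\ given $\GG_n$. Define
\begin{align*}
\delta_{n,1}&=\sup_{x\in\Q}\bigl|\PM(T_n^*\le x\mid\CC_n)-F_n(x)\bigr|,\\
\delta_{n,2}&=\sup_{x\in\Q}\bigl|\PM(T_n^*\vee T_n^{**}\le x\mid\CC_n)-F_n(x)^2\bigr|.
\end{align*}
Neither quantity involves conditioning on the data.

\begin{theorem}
\label{thm:char}
Each of the conditions below implies the other two.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item The bootstrap is conditionally consistent.
\item There is a comparison sequence for which $a_n+\Delta_n+\lambda_n\to0$ a.s.
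\item The largest jump of $F_n$ tends to zero a.s., and $\delta_{n,1}+\delta_{n,2}\to0$ a.s.
\end{enumerate}
\end{theorem}

\begin{proof}
(c) $\Rightarrow$ (b) Take $S_n=T_n$. For rational $x$,
\[
\E(F_n^*(x)-F_n(x))^2=\bigl[\E F_n^*(x)^2-F_n(x)^2\bigr]-2F_n(x)\bigl[\E F_n^*(x)-F_n(x)\bigr],
\]
which is at most $\delta_{n,2}+2\delta_{n,1}$. By Chebyshev's inequality, $\lambda_n\le2(\delta_{n,2}+2\delta_{n,1})^{1/3}$.

(b) $\Rightarrow$ (a) Theorem \ref{thm:bound} gives $\Err_n\to0$. Fix $k\ge2$ and let $x_i=(F_n')^-(i/k)$ for $1\le i<k$. By monotonicity,
\[
\dK(F_n^*,F_n')\le\max_{i<k}\abs{F_n^*(x_i)-F_n'(x_i)}+1/k+a_n.
\]
Once $\lambda_n<1/k$, we have $\beta_n(1/k)\le\lambda_n$, and thus
\[
\PM\bigl(\dK(F_n^*,F_n)>2/k+a_n+\Delta_n\bigr)\le k\lambda_n\to0.
\]

(a) $\Rightarrow$ (c) Both $\delta_{n,1}$ and $\delta_{n,2}$ are at most $2\E\dK(F_n^*,F_n)$, which tends to zero. Next, fix $x$ and $\eta>0$, and take rational $\alpha,\alpha'$ with $F_n(x-)+\eta<\alpha<\alpha'<F_n(x)-\eta$, if there are any. On $\{\dK(F_n^*,F_n)\le\eta\}$ we have $c_n^*(\alpha)=c_n^*(\alpha')=x$. Hence, $\alpha'-\alpha\le2\Err_n+\PM(\dK(F_n^*,F_n)>\eta)$. It follows that every jump of $F_n$ is at most $2\eta+2\Err_n+\PM(\dK(F_n^*,F_n)>\eta)$. Let $n\to\infty$ and then $\eta\downarrow0$.
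\end{proof}

\section{Maxima in Growing Dimension}
\label{sec:max}

Let $Y_{n,1},\ldots,Y_{n,n}$ be conditionally i.i.d.\ given $\CC_n$, with values in $\R^{p_n}$, $p_n\ge3$, and conditional mean $\theta_n$. Let $\bar Y_n^*$ be the mean of $n$ independent draws from their empirical distribution, and set
\[
T_n=\max_{j\le p_n}\sqrt n(\bar Y_{n,j}-\theta_{n,j})\quad\text{and}\quad T_n^*=\max_{j\le p_n}\sqrt n(\bar Y_{n,j}^*-\bar Y_{n,j}).
\]

\begin{assumption}
\label{ass}
For almost every realization of the shock, the conditional law of $Y_{n,1}$ is that of $\theta_n+BX$. Here $X$ is a $K$-sub-Gaussian vector in $\R^d$ with identity covariance matrix, and $B$ is a $p_n\times d$ matrix whose rows have norms in $[1/K,1]$. The dimension $d$, the matrix $B$, and the law of $X$ may depend on $n$ and on the shock.
\end{assumption}

There is no restriction on the rank of $B$ or on the angles between its rows. In particular, two-sided maxima are covered by stacking $B$ and $-B$. As the comparison we take
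\[
S_n=\max_{j\le p_n}\Bigl[\frac{1}{\sqrt2}\operatorname{Var}(Y_{n,1}\mid\CC_n)^{1/2}Z+\frac2{\sqrt n}\sum_{i=1}^nJ_i(Y_{n,i}-\theta_n)\Bigr]_j,
\]
where the $J_i$ are i.i.d.\ Bernoulli variables with mean $1/8$, independent of everything else.

\begin{theorem}
\label{thm:max}
Suppose that Assumption \ref{ass} holds, and let $L_n=\ln(3p_nn)$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item For every $n\ge2$,
\[
\Err_n\le a_n+\Delta_n+\lambda_n\le C\left(\frac{L_n^2\ln n}{n}\right)^{1/4}\quad\text{a.s.}
\]
The bootstrap is conditionally consistent if $\ln^2p_n\,\ln n=o(n)$.
\item If the coordinates of $X$ are independent, then, in addition,
\[
\Err_n\le a_n+\Delta_n+\lambda_n\le C\left(\frac{L_n^2}{n}\right)^{1/8}\quad\text{a.s.}
\]
The bootstrap is conditionally consistent if $\ln^2p_n=o(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems \ref{thm:bound} and \ref{thm:char}, it suffices to bound $a_n+\Delta_n+\lambda_n$. Fix a realization of the shock. We may assume that $Y_{n,i}=\theta_n+BX_i$ for independent copies $X_i$ of $X$. Write $L=L_n$, $M(x)=\max_j[Bx]_j$, and $U=\sqrt n\bar X$, so that $T_n=M(U)$. Let $\E^*$ denote expectation given the data. Put
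\[
\rho=L^2n^{-1}\ln n\ \text{ in case (a)},\qquad\rho=Ln^{-1/2}\ \text{ in case (b)},\qquad\epsilon=\rho^{1/4}.
\]
We must show that $a_n+\Delta_n+\lambda_n\le C\epsilon$. We may assume that $\rho\le c$ for a small $c$. Then $n$ is large and $L/\sqrt n\le\epsilon^2$.

\smallskip
\noindent\emph{Step 1: Two Poisson replicates.}
Let $w_i+1$ and $w_i'+1$, $i\le n$, be independent Poisson variables with mean one, independent of the data, and define
\[
U^\dagger=n^{-1/2}\sum_iw_iX_i\quad\text{and}\quad U^\ddagger=n^{-1/2}\sum_iw_i'X_i.
\]
Let $X'$ and $U'$ be independent copies of $X$ and $U$. The pairs $(U^\dagger,U^\ddagger)$ and $(U,U')$ are normalized sums of independent copies of
\[
\xi=(wX,w'X)\quad\text{and}\quad\xi'=(X,X'),
\]
respectively. Since $\E w=0$ and $\E w^2=\E w^3=1$, both vectors have covariance matrix $I_{2d}$. They also have the same third moments: those within a block equal the third moments of $X$, and those involving both blocks vanish. Both vectors are $C$-regular, with $A=1+K(w^2+w'^2)^{1/2}$ for $\xi$.

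Construct $\Sigma^\circ$ from $\xi'$ as in Theorem \ref{thm:comparison}. If $U^\circ$ is its first block, then $M(U^\circ)$ has cdf $F_n'$. We claim that, for every function $f$ of the form \eqref{eq:f} on $\R^{2d}$ with $q\le2p_n+1$,
\begin{equation}
\label{eq:pair}
\abs{\E f(U^\dagger,U^\ddagger)-\E f(\Sigma^\circ)}+\abs{\E f(U,U')-\E f(\Sigma^\circ)}\le C\rho/\sqrt L.
\end{equation}
In case (a), this follows from Theorem \ref{thm:comparison}(a), applied to the pairs $(\xi,\xi')$ and $(\xi',\xi')$.

In case (b), we use Theorem \ref{thm:comparison}(b). It suffices to couple the first half of each sum, with error $C\sqrt{L/n}$, to a vector that has a Gaussian factor of variance $c$. For $\xi'$, whose coordinates are independent, Lemma \ref{lem:coupling} does this directly. For $\xi$, let $I_1$ and $I_2$ be the sets of $i\le n/2$ for which $(w_i,w_i')$ equals $(1,0)$ and $(0,1)$, respectively. By Chebyshev's inequality, both sets have at least $c'n$ elements with probability at least $1-C/n$, where $c'>0$ is universal.

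Condition on weights for which this holds. The contributions of $I_1$, $I_2$, and the remaining indices to $\Sigma_1$ are independent. The first two are $(n^{-1/2}\sum_{I_1}X_i,0)$ and $(0,n^{-1/2}\sum_{I_2}X_i)$. Applying Lemma \ref{lem:coupling} to each of them produces a vector $\widetilde\Sigma_1$ that has a Gaussian factor of variance $c'/2$ in $\R^{2d}$, at a cost of $C\sqrt{L/n}$. For all other weights, put $\widetilde\Sigma_1=Z$. By \eqref{eq:summax} and the Cauchy--Schwarz inequality, this costs a further $C\sqrt{L/n}$. The Gaussian factor survives mixing over the weights, and \eqref{eq:pair} follows.

\smallskip
\noindent\emph{Step 2: A fixed threshold.}
Let $s=\epsilon/\sqrt L$. For $x\in\R$, define
\[
\chi_x(y)=\frac1s\int_x^{x+s}\ind\{y\le r\}\,dr=1-\frac{(y-x)_+-(y-x-s)_+}{s}.
\]
Let $g_{a,b}=\max\{y-a,z-b,0\}$. For almost every $(a,b)$, we have $(\partial_a+\partial_b)g_{a,b}=\ind\{y\le a,z\le b\}-1$. Integration over $[x,x+s]^2$ gives
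\[
\chi_x(y)\chi_x(z)=1+\frac1{s^2}\int_x^{x+s}(g_{x+s,r}-g_{x,r}+g_{r,x+s}-g_{r,x})\,dr.
\]
When $y=M(u)$ and $z=M(u')$, both $(y-r)_+$ and $g_{a,b}$ are functions of $(u,u')$ to which \eqref{eq:pair} applies. Put
\[
Q_x=\E\chi_x(T_n),\qquad Q_x^\circ=\E\chi_x(M(U^\circ)),\qquad Q_x^\dagger=\E^*\chi_x(M(U^\dagger)).
\]
Since $\E(Q_x^\dagger)^2=\E[\chi_x(M(U^\dagger))\chi_x(M(U^\ddagger))]$, we obtain
\begin{equation}
\label{eq:moments}
\abs{Q_x-Q_x^\circ}+\abs{\E Q_x^\dagger-Q_x}+\abs{\E(Q_x^\dagger)^2-Q_x^2}\le\frac{C\rho}{s\sqrt L}=C\epsilon^3.
\end{equation}
Hence, $\E(Q_x^\dagger-Q_x)^2\le C\epsilon^3$, and
\begin{equation}
\label{eq:chebyshev}
\PM(\abs{Q_x^\dagger-Q_x}>\epsilon)\le C\epsilon\quad\text{for every }x\in\R.
\end{equation}

\smallskip
\noindent\emph{Step 3: From Poisson weights to Efron's bootstrap.}
Let $X_1^*,X_2^*,\ldots$ be independent draws from the empirical distribution of the $X_i$. Put $U_k^*=n^{-1/2}\sum_{i\le k}(X_i^*-\bar X)$, so that $T_n^*=M(U_n^*)$. For $k\le l$ with $l\ge1$, we have $\E^*[U_l^*\mid U_k^*]=U_k^*$ and $\E^*[U_k^*\mid U_l^*]=(k/l)U_l^*$. Let $f=(M-r)_+$. By Jensen's inequality, $\E^*f(U_k^*)$ lies between $\E^*f(U_n^*)$ and $\E^*f((k/n)U_n^*)$, both for $k\le n$ and for $k\ge n$. Therefore,
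\[
\abs{\E^*f(U_k^*)-\E^*f(U_n^*)}\le\frac{\abs{k-n}}n\,\E^*\norm{BU_n^*}_{\max},
\]
where $\norm{\cdot}_{\max}$ denotes the largest absolute coordinate. If $\nu$ is an independent Poisson variable with mean $n$, the numbers of times the observations are selected in $\nu$ draws are independent Poisson variables with mean one. We may thus write $U_\nu^*=U^\dagger-(\nu-n)U/n$. As $\E\abs{\nu-n}\le\sqrt n$, the variables $Q_x^*=\E^*\chi_x(T_n^*)$ satisfy
\[
\sup_x\abs{Q_x^*-Q_x^\dagger}\le\frac{2\Gamma}{s\sqrt n},\quad\text{where}\quad\Gamma=\E^*\norm{BU_n^*}_{\max}+\norm{BU}_{\max}.
\]
Given the multinomial counts $N_i$ of the first $n$ draws, the vector $U_n^*=n^{-1/2}\sum_i(N_i-1)X_i$ is $K\sigma_N$-sub-Gaussian. Here $\sigma_N^2=n^{-1}\sum_i(N_i-1)^2$ has mean less than one. Minkowski's inequality and \eqref{eq:maximal} yield $\norm{\Gamma}_L\le C\sqrt L$. By Markov's inequality, $\Gamma\le C\sqrt L$ with probability at least $1-\exp(-L)\ge1-\epsilon$. On this event,
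\begin{equation}
\label{eq:poisson}
\sup_x\abs{Q_x^*-Q_x^\dagger}\le\frac{CL}{\epsilon\sqrt n}\le C\epsilon.
\end{equation}

\smallskip
\noindent\emph{Step 4: Conclusion.}
The vector $U^\circ$ has a Gaussian factor of variance $1/2$, so (F2) shows that $F_n'$ is Lipschitz with constant $C\sqrt L$. Thus, $a_n=0$, and both $Q_x^\circ$ and $Q_{x-s}^\circ$ are within $C\epsilon$ of $F_n'(x)$. Moreover,
\[
Q_{x-s}\le F_n(x)\le Q_x\quad\text{and}\quad Q_{x-s}^*\le F_n^*(x)\le Q_x^*.
\]
The first pair of inequalities and \eqref{eq:moments} give $\Delta_n\le C\epsilon$. The second pair and \eqref{eq:moments}--\eqref{eq:poisson} give $\PM(\abs{F_n^*(x)-F_n'(x)}>C\epsilon)\le C\epsilon$ for every $x$. Hence, $\lambda_n\le C\epsilon$.
\end{proof}

\begin{remark}
(1) The improvement over the recent literature concerns the dimension. We do not claim that the exponents $1/4$ and $1/8$ are optimal. When $p_n$ grows polynomially, \citet{LM26} obtain the faster rate $n^{-1/2}$, up to logarithms, for the Gaussian multiplier bootstrap.

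(2) Assumption \ref{ass} bounds the tails of every linear combination of the coordinates relative to its standard deviation. It is stronger than the coordinatewise conditions of \citet{CCKK22,CCKK26}. We do not know whether the factor $\ln n$ in part (a) can be removed without independence.
\end{remark}

\section{Examples}
\label{sec:examples}

\subsection{The exact threshold}

Consider the model of \citet[Section 5.2]{Ko26}, in which
\begin{equation}
\label{eq:model}
Y_{n,i}=\theta_n+R_n^{1/2}X_{n,i}\quad\text{and}\quad\CC_n=\sigma(\theta_n,R_n).
\end{equation}
Here $R_n$ is a random correlation matrix. The $X_{n,i}$ are i.i.d.\ and independent of $\CC_n$, and their coordinates are independent and $K$-sub-Gaussian with unit variances. Both parts of Theorem \ref{thm:max} apply with $B=R_n^{1/2}$. Part (a) improves the bound $C(\ln^7(p_nn)/n)^{1/6}$ in both $n$ and $p_n$, and part (b) gives the exact range of consistency.

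\begin{theorem}
\label{thm:sharp}
Fix $K\ge1$ and a sequence $p_n\ge3$. The bootstrap is conditionally consistent in every model of the form \eqref{eq:model} if and only if $\ln^2p_n=o(n)$. If this condition fails, there is a model with normal data and nonrandom $R_n$ in which $\limsup_n\Err_n>0$.
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{thm:max}(b). If the condition fails, there is $\vartheta>0$ such that $q_n=\lfloor\exp(\vartheta\sqrt n)\rfloor\le p_n$ along a subsequence, to which we restrict attention. Let the first $q_n$ coordinates of $Y_{n,i}$ be independent standard normal variables, and let the others repeat the first one.

Define $b_n$ by $q_n\bar\Phi(b_n)=1$. Then $b_n^2\sim2\ln q_n\sim2\vartheta\sqrt n$, and $q_n\bar\Phi(b_n+y/b_n)\to\exp(-y)$ locally uniformly in $y$. Fix $y$ and put $x_n=b_n+y/b_n$. We have $\PM(T_n\le x_n)\to G_0(y)=\exp(-\exp(-y))$.

Condition on the multinomial counts $N$ and $N'$ of two replicates, but not on the data. The $q_n$ pairs of coordinates of the two bootstrap sums are then i.i.d.\ bivariate normal. Their variances are $\sigma_N^2$ and $\sigma_{N'}^2$, as defined in Step 3 above. Their covariance $n^{-1}\sum_i(N_i-1)(N_i'-1)$ has second moment at most $1/n$. Now $n\sigma_N^2$ is Pearson's statistic for $n$ draws from $n$ equally likely cells, and $(n\sigma_N^2-n)/\sqrt{2n}$ converges in law to $\NN(0,1)$ \citep{Mo75}. Thus, $\sigma_N=1+\zeta_n/\sqrt{2n}$, where $\zeta_n$ converges in law to $\zeta\sim\NN(0,1)$, and
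\[
\frac{x_n}{\sigma_N}=b_n+\frac{y-\sqrt2\vartheta\zeta_n+o_{\PM}(1)}{b_n}.
\]
It follows that $\E F_n^*(x_n)=\PM(T_n^*\le x_n)\to G_\vartheta(y)$, where $G_\vartheta(y)=\E G_0(y-\sqrt2\vartheta\zeta)$.

With probability tending to one, the conditional correlation within a pair is at most $1/2$. The conditional probability $\pi_n$ that both members exceed $x_n$ then satisfies
\[
\pi_n\le\bar\Phi\bigl((x_n/\sigma_N+x_n/\sigma_{N'})/\sqrt3\bigr)=q_n^{-4/3+o_{\PM}(1)}.
\]
Since $N$ and $N'$ are independent,
\[
\E F_n^*(x_n)^2=\E\bigl[1-\bar\Phi(x_n/\sigma_N)-\bar\Phi(x_n/\sigma_{N'})+\pi_n\bigr]^{q_n}\to G_\vartheta(y)^2.
\]
Hence, $F_n^*(x_n)\to G_\vartheta(y)$ in probability for every $y$. As $G_\vartheta$ is continuous and strictly increasing, $b_n(c_n^*(\alpha)-b_n)\to G_\vartheta^{-1}(\alpha)$ in probability, and therefore
\[
\PM(T_n\le c_n^*(\alpha))\to G_0(G_\vartheta^{-1}(\alpha)).
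\]
The variance of $G_\vartheta$ exceeds that of $G_0$ by $2\vartheta^2$, so this limit differs from $\alpha$ for some $\alpha\in(0,1)$.
\end{proof}

\subsection{Failure of the Gaussian comparison}

In \eqref{eq:model}, take $R_n=I$, and let all coordinates have the same fixed law with third moment $\gamma>0$. Suppose that $\ln^3p_n/n\to\infty$ and $\ln^2p_n/n\to0$. Define $b_n$ by $p_n\bar\Phi(b_n)=1$, and put $x_n=b_n+y/b_n$. By (F3), the expected number of normalized means exceeding $x_n$ is
\[
\exp\bigl(-y+\gamma x_n^3/(6\sqrt n)+o(1)\bigr)\to\infty.
\]
By independence, $F_n(x_n)\to0$ for every $y$, whereas the cdf of the Gaussian maximum at $x_n$ tends to $G_0(y)$. The Kolmogorov distance between $T_n$ and its Gaussian analog therefore tends to one; this is the effect of skewness identified by \citet{FK21}. Nevertheless, Efron's bootstrap is conditionally consistent by Theorem \ref{thm:max}(b).

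\end{document}
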